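\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}{Corollary}[subsection]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[subsection]
\newtheorem{rem}{Remark}[subsection]
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ap}{\mathfrak a_+}
\newcommand{\am}{\mathfrak a_-}
\newcommand{\apm}{\mathfrak a_\pm}
\newcommand{\I}{\mathsf i}
\newcommand{\E}{\mathsf e}
\newcommand{\Sii}{S_{\mathsf{ii}}}
\newcommand{\Sie}{S_{\mathsf{ie}}}
\newcommand{\Sei}{S_{\mathsf{ei}}}
\newcommand{\See}{S_{\mathsf{ee}}}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

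\title[The Hamiltonian of a Quantum Feedback Network]{The Hamiltonian of a Quantum Feedback Network and its Limit for Vanishing Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Hamiltonian of a network of Hudson--Parthasarathy systems with time delays is shown to be essentially selfadjoint, as conjectured by Gough and James, and its domain is determined. The limit of vanishing delays is calculated for every scalar scattering matrix. It differs in general from the feedback reduction rule by an explicit Hamiltonian, quadratic in the trapped modes. For operator valued scattering matrices the networks which obey the rule for all couplings are characterized. The limit theorems admit unbounded coefficients.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

We consider the Hudson--Parthasarathy equation \cite{HP}
\begin{equation}\label{hp}
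\begin{gathered}
dU=\bigl(L\,dA^++(S-1)\,d\Lambda+M\,dA+K\,dt\bigr)U,\\
M=-L^*S,\qquad K=-iH-\tfrac12L^*L,
\end{gathered}
\end{equation}
with finitely many channels. The outputs of the internal channels (index $\I$) are led back to the inputs with delays $\tau_1,\dots,\tau_m$. The external channels (index $\E$) stay open. Every finite network of quantum input-output systems can be written in this way. We have three aims.

The first is to find the Hamiltonian. Let $\partial$ be the second quantization of $d/dx$ along the channels, and let $\ap,\am$ be the annihilators at the input and output ports. Gough and James \cite{GJ} proposed
\begin{equation}\label{ham}
\mathbf H\Phi=i(\partial+K+M\ap)\Phi,\qquad \am\Phi=S\ap\Phi+L\Phi .
\end{equation}
We prove that this operator is essentially selfadjoint, and we give the domain of its closure (Theorem \ref{thm:selfadjoint}).

The second is to replace $\tau_j$ by $\ep\tau_j$ and to let $\ep\to0$. The \emph{reduction rule} of \cite{GJ} asserts that the limit is again of the form \eqref{hp}, with
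\begin{equation}\label{red}
\begin{aligned}
S^r&=\See+\Sei R\Sie,& L^r&=L_\E+\Sei RL_\I,\\
M^r&=M_\E+M_\I R\Sie,& K^r&=K+M_\I RL_\I,
\end{aligned}
\end{equation}
whenever $R=(1-\Sii)^{-1}$ exists. We write $K^r=-iH^r-\frac12L^{r*}L^r$. This assertion turns out to be false in general. We determine the true limit when $S$ is a matrix of numbers, as it is for atoms and cavities joined by beam splitters and phase shifters. The delay lines may then carry trapped modes $b_p$, with frequencies $\omega_p$ and coupling operators $\ell_p$. For bounded coefficients a limit exists if and only if the modes of frequency zero are uncoupled. It is obtained by adding to $H^r$ the operator
\begin{equation}\label{Q}
\begin{aligned}
Q={}&\sum_{\omega_p=\omega_q\ne0}\frac{[\ell_q,\ell_p^*]}{\omega_p}\,b_q^*b_p\\
&+\sum_{\omega_p=-\omega_q>0}\frac{[\ell_q,\ell_p]\,b_q^*b_p^*+[\ell_p^*,\ell_q^*]\,b_qb_p}{\omega_p}
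\end{aligned}
\end{equation}
(Theorem \ref{thm:scalar}). The second sum creates pairs of photons in the delay lines, at a rate which does not vanish with the delay. For a qubit in a loop with two channels we find a vacuum amplitude $1/\cosh t$ where the rule predicts $1$.

The third aim is to decide when the rule is right for operator valued $S$. It is right for all couplings exactly when the network has no two-photon resonance in the sense of Definition \ref{def:resonant} (Theorems \ref{thm:rule} and \ref{thm:sharp}). This covers a single loop with one channel, all networks with $\|\Sii\|<1$, and all networks without closed paths. On the other hand, $\Sii^2=0$ is not enough. For resonant operator valued $S$ we do not identify the limit.

Accardi \cite{Acc} asked for the Hamiltonian of the group associated with \eqref{hp}. Without feedback it was found by Chebotarev \cite{Ch} for commuting coefficients and by Gregoratti \cite{Gr} for bounded ones. Von Waldenfels \cite{vW} derived it by white noise calculus in a symmetric form. Gough and James extended the formula to networks and proved symmetry. They left selfadjointness as a conjecture, and deduced \eqref{red} assuming it. The rule became the basis of the SLH formalism of quantum optics \cite{CKS}. Bouten and Gough \cite{BG} recently avoided the conjecture by defining the evolution of a network directly from stochastic evolutions. Bouten \cite{Bo} then proved the zero delay limit for a cascade, that is, the series product; he records the conjecture as unresolved. Trapped modes of linear networks are studied in \cite{TM}, and the consequences of \eqref{red} for isolated loops in \cite{GGP}.

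Our main tool is suggested by \cite{vW}. There the Hamiltonian is applied also to vectors violating the boundary condition, and yields a singular measure. We integrate this singular part in time and estimate it (Proposition \ref{prop:duhamel}). One formula then gives both selfadjointness and the limit theorems. We also use the sum-integral lemma and the spaces $\Gamma_k$ of \cite{vW}, the reduction to semigroups of Bouten, van Handel and Silberfarb \cite{BHS}, and perturbed test vectors in the manner of Kurtz \cite{Ku}. Commutator corrections reminiscent of \eqref{Q} are known in classical approximation theorems \cite{Su}.

\section{Networks}
\subsection{Notations}
Let $\h$ be a separable Hilbert space and $D\subset\h$ a dense subspace. For bounded coefficients we take $D=\h$. Scalar products are linear in the second argument. The channels $\alpha$ label a basis of $\kk=\kk_\E\oplus\kk_\I$, and $\kk_\I=\mathbb C^m$. The permutation which connects outputs to inputs is absorbed into $S$. An edge with multiplicity counts as several channels with the same delay.

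An external channel is a copy of $\mathbb R$. The internal channel $j$ is the circle $\mathbb R/\tau_j\mathbb Z$. We put $\tau_*=\min\tau_j$. Each channel is cut at $0$; the input port is $0+$ and the output port is $0-$. Thus channel $j$ becomes $(0,\tau_j)$, with $0-$ at the right end. Let $X$ be the disjoint union of the cut channels.

The space $\Gamma$ consists of the sequences $\Phi=(\Phi_n)$ of symmetric functions $X^n\to\h$ with $\sum\frac1{n!}\int\|\Phi_n\|^2<\infty$. We denote by $\Omega$ the vacuum, by $e(f)$ the exponential vectors, and by $N$ the number operator. For $k\ge-1$ the space $\Gamma_k$ has the norm $\|\Phi\|_k=\|(N+1)^{k/2}\Phi\|$. The space $\Gamma_{-1}$ is the dual of $\Gamma_1$.

We put $(a_\alpha(x)\Phi)(\sigma)=\Phi((\alpha,x),\sigma)$ and write $a(x)$ for the column $(a_\alpha(x))$. Norms of columns are taken in the obvious way. For $k\ge0$,
\begin{equation}\label{number}
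\int_X\|a_\alpha(x)\Phi\|_{k-1}^2\le\|\Phi\|_k^2\le\|\Phi\|^2+2^k\int_X\|a_\alpha(x)\Phi\|_{k-1}^2,
\end{equation}
where $\int_X$ includes the sum over $\alpha$.

Let $\PP_n$ be the span of the vectors $u\otimes a^+(f_1)\cdots a^+(f_r)\Omega$ with $r\le n$, $u\in D$ and $f_1,\dots,f_r$ in the Sobolev space $H^1(X)$. Put $\PP=\bigcup\PP_n$.

\subsection{Boundary Values}
As in \cite{Gr}, we define $\partial\Phi_n=\sum_r\partial\Phi_n/\partial x_r$ in the sense of distributions on $X^n$. If $\Phi_n$ and $\partial\Phi_n$ are square integrable, then $\Phi_n$ is absolutely continuous on almost every segment of direction $(1,\dots,1)$. Its values at the ends of these segments define $\apm\Phi_n=a(0\pm)\Phi_n$.

\begin{defi}
A vector $\Phi$ is \emph{regular} if $\partial\Phi_n$ and $\apm\Phi_n$ are square integrable for each $n$.
\end{defi}

\begin{lem}\label{lem:green}
Consider $n$-particle vectors.
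\begin{enumerate}
\item If $\Phi,\Psi$ are regular, then
\begin{equation}\label{green}
\la\Phi,\partial\Psi\ra+\la\partial\Phi,\Psi\ra=\la\am\Phi,\am\Psi\ra-\la\ap\Phi,\ap\Psi\ra .
\end{equation}
\item Let $\Phi,\gamma,\beta_\pm$ be square integrable, and assume for all $\Psi\in\PP$
$$\la\Phi,\partial\Psi\ra+\la\gamma,\Psi\ra=\la\beta_-,\am\Psi\ra-\la\beta_+,\ap\Psi\ra .$$
Then $\Phi$ is regular, $\partial\Phi=\gamma$ and $\apm\Phi=\beta_\pm$.
\item Every regular $\Psi$ is a limit of vectors of $\PP$, with convergence of $\partial\Psi$ and $\apm\Psi$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) integrate by parts on each segment. By symmetry the $n$ faces of each kind contribute equally.

For (2) take first all $f_r\in C_c^\infty(X)$. This gives $\partial\Phi=\gamma$. Then let $f_1$ have arbitrary values at the ports. Away from the edges of the faces the boundary values of $\Phi$ are locally square integrable, so \eqref{green} holds for such $\Psi$. Comparison gives $\apm\Phi=\beta_\pm$.

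By (2), the vectors orthogonal to all $(\Psi,\partial\Psi,\am\Psi,\ap\Psi)$, $\Psi\in\PP$, have the form $(\partial\Phi,\Phi,-\am\Phi,\ap\Phi)$ with $\Phi$ regular. By (1) they are orthogonal to the same quadruple for every regular $\Psi$. This proves (3).
\end{proof}

\subsection{Cocycles}
Let $\Theta(t)$ be the second quantization of $f\mapsto f(\cdot+t)$. A \emph{cocycle} is a strongly continuous family of contractions $U_s^t$, $s\le t$, such that $U_s^t$ acts on $\h$ and the Fock space over $L^2([s,t];\kk)$, and
$$U_t^t=1,\qquad U_r^tU_s^r=U_s^t,\qquad\Theta(r)U_s^t\Theta(-r)=U_{s-r}^{t-r}.$$
For functions $f,g$ on $[s,t]$ define an operator on $\h$ by
$$\la u',U_s^t[g,f]u\ra=\la u'\otimes e(g),U_s^t\,u\otimes e(f)\ra .$$
For constants $c,d\in\kk$ the operators $e^{-t(|c|^2+|d|^2)/2}U_0^t[c,d]$ form a contraction semigroup. These are the \emph{associated semigroups}. For step functions $f,g$ the operator $U_0^t[g,f]$ is, up to a scalar, a product of them.

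\begin{defi}
The cocycle has the \emph{coefficients} $K,M,L,S$ on $D$ if the generators of the associated semigroups are given on $D$ by
$$Z^{cd}=K+c^*L+Md+c^*Sd-\tfrac12(|c|^2+|d|^2).$$
A \emph{triple} $(S,L,H)$ on $D$ consists of a unitary $S$ on $\h\otimes\kk$, a column $L$ and a symmetric $H$ on $D$, such that $D$ is invariant under the entries of $S$ and $L$ and their adjoints. It determines $K$ and $M$ by \eqref{hp}. The triple \emph{generates} if there is a unitary cocycle with these coefficients and $D$ is a core for all its associated semigroups.
\end{defi}

Bounded triples generate, the cocycle being the solution of \eqref{hp}. We shall also use Fagnola's criterion \cite{Fa}, in the form of \cite[Remark 3]{BHS}. Suppose that the coefficients and their adjoints leave $D$ invariant. Suppose that every product of $r$ of them, $k$ of which are $K$ or $K^*$, satisfies
\begin{equation}\label{fagnola}
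\|X_1\cdots X_ru\|\le C_uC^r\sqrt{(r+k)!}\qquad(u\in D).
\end{equation}
Then the triple generates.

\subsection{The Evolution of the Network}
For $0\le t\le\tau_*$ let $U_0^t$ act on the part $[0,t]$ of each channel, and let $\Theta(t)$ translate the lines and rotate the circles. Put
\begin{equation}\label{W}
W(t)=\Theta(t)U_0^t .
\end{equation}
If $s+t\le\tau_*$, then $W(s)W(t)=\Theta(s+t)U_t^{s+t}U_0^t=W(s+t)$. Hence $W$ extends uniquely to a strongly continuous contraction semigroup on $\Gamma$. If $U$ is unitary, it extends to a unitary group.

\subsection{A Duhamel Formula}
On $\PP$ we define
$$A=\partial+K+M\ap,\qquad B=S\ap+L-\am .$$
For a column $\xi$ and $t\le\tau_*$ let $J_t\xi=\sum_\alpha\int_0^ta^+_\alpha(-s)W(s)\xi_\alpha\,ds$ be the Skorokhod integral
$$(J_t\xi)(\sigma)=\sum_{(\alpha,-s)\in\sigma,\ 0<s<t}(W(s)\xi_\alpha)\bigl(\sigma\setminus(\alpha,-s)\bigr).$$
The sum-integral lemma \cite[Lemma 1.2.1]{vW} turns a sum over the points of $\sigma$ into an integral over an additional point. It gives
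\begin{equation}\label{dual}
\la\Phi,J_t\xi\ra=\int_0^t\la a(-s)\Phi,W(s)\xi\ra\,ds
\end{equation}
whenever the right side converges absolutely as an integral over $s$ and $\sigma$.

\begin{lem}\label{lem:skorokhod}
If $\xi$ has at most $n$ particles, then $\|J_t\xi\|^2\le(n+1)t\|\xi\|^2$.
\end{lem}
\begin{proof}
The vector $W(s)\xi$ has at most $n$ particles outside the arcs $(-s,0)$. So only the $n+1$ leftmost points of $\sigma$ in $(-t,0)$ contribute to the sum. By the Schwarz inequality and the sum-integral lemma, $\|J_t\xi\|^2\le(n+1)\int_0^t\|W(s)\xi\|^2ds$.
\end{proof}

\begin{prop}\label{prop:duhamel}
Let $U$ be a cocycle with coefficients $K,M,L,S$ on $D$. For $\Psi\in\PP$ and $0\le t\le\tau_*$,
$$W(t)\Psi-\Psi=\int_0^tW(s)A\Psi\,ds+J_tB\Psi .$$
\end{prop}
\begin{proof}
Take first $\Psi=u\otimes e(f)$ and $\Phi=u'\otimes e(g)$ with $u\in D$ and $f,g\in H^1(X)$. Let $0<t<t+\eta<\tau_*$, and put $c=g(-t)$, $d=f(0+)$. Denote by $I_\eta$ the union of the arcs $(-\eta,0)$.

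The vector $W(t)^*\Phi=(U_0^t)^*\,u'\otimes e(g(\cdot-t))$ is the tensor product of the exponential vector of $g(\cdot-t)$ over $I_\eta$ with a vector over the complement. In
$$W(\eta)\Psi=U_{-\eta}^0\,u\otimes e(f(\cdot+\eta))$$
the cocycle acts only over $I_\eta$. Let $f_\eta$ be equal to $f(\cdot+\eta)$ outside $I_\eta$ and to $f(0-)$ on $I_\eta$. Let $P_\eta=U_{-\eta}^0[g(\cdot-t),f(\cdot+\eta)]$. Then
$$\la\Phi,W(t+\eta)\Psi\ra=\exp\Bigl(-\int_{-\eta}^0g(x-t)^*f(0-)\,dx\Bigr)\la W(t)^*\Phi,P_\eta u\otimes e(f_\eta)\ra .$$
We have $f_\eta=f+\eta f'+o(\eta)$ in $L^2(X)$. On $(-\eta,0)$ the two arguments of $P_\eta$ differ from $c$ and $d$ by $o(\eta)$ in $L^2$, because $f,g\in H^1$. As $U$ is a contraction and $e(\cdot)$ is locally Lipschitz,
$$P_\eta u=u+\eta(K+c^*L+Md+c^*Sd)u+o(\eta).$$
So $\la\Phi,W(t)\Psi\ra$ has the right derivative $\la\Phi,W(t)(A\Psi+g(-t)^*B\Psi)\ra$. This is continuous in $t$, and therefore
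$$\la\Phi,W(t)\Psi-\Psi\ra=\int_0^t\la\Phi,W(s)(A\Psi+g(-s)^*B\Psi)\ra\,ds .$$
Put $f=\sum z_rf_r$ and differentiate in each $z_r$ at $0$. The last equation then holds for $\Psi\in\PP$. By \eqref{dual} it is the assertion tested with $\Phi$, and these $\Phi$ are total.
\end{proof}

\begin{cor}\label{cor:duhamel}
For $\Psi\in\PP_n$, $E\in\mathbb R$ and all $t\ge0$,
\begin{multline*}
\Bigl\|e^{iEt}W(t)\Psi-\Psi-\int_0^te^{iEs}W(s)(A+iE)\Psi\,ds\Bigr\|\\
\le(1+t/\tau_*)\sqrt{(n+1)\tau_*}\;\|B\Psi\| .
\end{multline*}
If the coefficients are bounded, this holds for all regular $\Psi$ with at most $n$ particles.
\end{cor}
\begin{proof}
Apply the proposition to the cocycle $e^{iE(t-s)}U_s^t$. Split $[0,t]$ into intervals of length at most $\tau_*$ and use Lemma \ref{lem:skorokhod}. The last assertion follows from Lemma \ref{lem:green}(3).
\end{proof}

\section{The Hamiltonian}
In this section $(S,L,H)$ is bounded, as in \cite{GJ}, and $U$ solves \eqref{hp}.

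\subsection{Invariance of $\Gamma_k$}
For one channel without feedback the following is \cite[Theorem 4.6.1]{vW}.

\begin{lem}\label{lem:invariance}
For $k\ge-1$ the operators $W(t)$, $t\in\mathbb R$, are bounded on $\Gamma_k$, locally uniformly in $t$.
\end{lem}
\begin{proof}
The operator $U_0^t[g,f]$ is the time ordered exponential of $K+g^*L+Mf+g^*Sf$. Differentiating with respect to $g$ one obtains, on exponential vectors and for almost all $s\in(0,t)$,
$$a(s)U_0^t=U_s^t\bigl(SU_0^sa(s)+LU_0^s\bigr).$$
Outside $(0,t)$ the annihilators commute with $U_0^t$. By \eqref{number}, a locally uniform bound for $U$ on $\Gamma_{k-1}$ gives one on $\Gamma_k$. So all $k\ge0$ follow by induction from unitarity.

The adjoint of $U$ is the time reflection of the cocycle of $(S^*,-S^*L,-H)$ and obeys the same bounds. Finally $\Theta(t)$ commutes with $N$, and the case $k=-1$ follows by duality.
\end{proof}

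Let $\ZZ$ be the skewadjoint generator of $W$. For $k\ge0$ put
$$\mathcal C_k=\{\Phi\in\operatorname{Dom}\ZZ:\ \Phi\in\Gamma_k,\ \ZZ\Phi\in\Gamma_k\}.$$
This space is invariant under $W$. It is dense, since it contains $\int\varphi(t)W(t)\Psi\,dt$ for $\varphi\in C_c^\infty(\mathbb R)$ and $\Psi\in\Gamma_k$. Hence it is a core for $\ZZ$.

\begin{lem}\label{lem:trace}
If $\Phi\in\mathcal C_k$, then $\|a(-s)\Phi\|_{k-1}$ is essentially bounded for $0<s<\theta=\tau_*/2$.
\end{lem}
\begin{proof}
For $0<r,s<\theta$ the point $-s$ is not in $[0,r]$ in any channel. Therefore $a(-s-r)W(r)=W(r)a(-s)$, or
$$a(-s)W(-r)=W(-r)a(-s-r).$$
This is an identity between maps from $\Gamma_k$ to $L^2(ds;\Gamma_{k-1})$. Averaging $\Phi=W(-r)\Phi+\int_0^rW(-r')\ZZ\Phi\,dr'$ over $r$ we get
$$\Phi=\int_0^\theta W(-r)\bigl(\theta^{-1}\Phi+(1-r/\theta)\ZZ\Phi\bigr)dr .$$
By Lemma \ref{lem:invariance}, for almost all $s$,
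$$\|a(-s)\Phi\|_{k-1}\le C\int_0^\theta\bigl(\|a(-s-r)\Phi\|_{k-1}+\|a(-s-r)\ZZ\Phi\|_{k-1}\bigr)dr .$$
By \eqref{number} this is at most $C'(\|\Phi\|_k+\|\ZZ\Phi\|_k)$.
\end{proof}

\subsection{Characterization of the Hamiltonian}
For regular $\Phi$ we define $A\Phi$ and $B\Phi$ componentwise.

\begin{prop}\label{prop:domain}
Every $\Phi\in\mathcal C_k$ is regular, has $\partial\Phi$ and $\apm\Phi$ in $\Gamma_{k-1}$, and satisfies $B\Phi=0$ and $A\Phi=\ZZ\Phi$.
\end{prop}
\begin{proof}
By Lemmas \ref{lem:invariance} and \ref{lem:trace} the columns
$$\beta_t=\frac1t\int_0^tW(-s)a(-s)\Phi\,ds,\qquad 0<t<\theta,$$
are bounded in $\Gamma_{k-1}$. Let $\beta$ be a weak limit along a sequence $t\downarrow0$. For $\Psi\in\PP$ the vector $W(s)B\Psi$ is bounded in $\Gamma_1$. So \eqref{dual} applies and gives $\la\Phi,J_tB\Psi\ra=t\la\beta_t,B\Psi\ra$. Pair Proposition \ref{prop:duhamel} with $\Phi$, divide by $t$ and pass to the limit:
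$$-\la\ZZ\Phi,\Psi\ra=\la\Phi,A\Psi\ra+\la\beta,B\Psi\ra .$$
Lemma \ref{lem:green}(2) shows that $\Phi$ is regular, with
$$\partial\Phi=\ZZ\Phi+K^*\Phi+L^*\beta,\qquad\am\Phi=\beta,\qquad\ap\Phi=S^*(\beta-L\Phi).$$
All three lie in $\Gamma_{k-1}$, and the last two equations say $B\Phi=0$. Using $K+K^*=-L^*L$ we find
$$A\Phi=\ZZ\Phi-L^*L\Phi+L^*\beta-L^*(\beta-L\Phi)=\ZZ\Phi.\qedhere$$
\end{proof}

\begin{defi}
The domain $\mathcal D_0$ of Gough and James consists of the regular $\Phi\in\Gamma$ with $\partial\Phi,\apm\Phi\in\Gamma$ and $B\Phi=0$. The domain $\mathcal D$ consists of the regular $\Phi\in\Gamma$ with
$$\partial\Phi,\ \apm\Phi\in\Gamma_{-1},\qquad B\Phi=0,\qquad A\Phi\in\Gamma .$$
\end{defi}

\begin{thm}\label{thm:selfadjoint}
The operator $\mathbf H=iA$ is selfadjoint on $\mathcal D$ and essentially selfadjoint on $\mathcal D_0$. Moreover $W(t)=e^{-it\mathbf H}$.
\end{thm}
\begin{proof}
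By the proposition, $\mathcal C_1\subset\mathcal D_0\subset\mathcal D$ and $\operatorname{Dom}\ZZ=\mathcal C_0\subset\mathcal D$, and $A=\ZZ$ on $\mathcal C_0$. As $\mathcal C_1$ is a core, it remains to prove $\mathcal D\subset\operatorname{Dom}\ZZ$.

Let $\Phi\in\mathcal D$ and $\Psi\in\mathcal C_2$. Then $\Psi,\partial\Psi,\apm\Psi\in\Gamma_1$, so \eqref{green} can be summed over $n$, all series converging absolutely. Inserting both boundary conditions,
\begin{align*}
\la\Phi,A\Psi\ra+\la A\Phi,\Psi\ra={}&\la S\ap\Phi+L\Phi,S\ap\Psi+L\Psi\ra-\la\ap\Phi,\ap\Psi\ra\\
&-\la L\Phi,L\Psi\ra-\la L\Phi,S\ap\Psi\ra-\la S\ap\Phi,L\Psi\ra=0 .
\end{align*}
Since $\mathcal C_2$ is a core, $\Phi\in\operatorname{Dom}\ZZ^*=\operatorname{Dom}\ZZ$.
\end{proof}

\section{Short Delays}
From now on $U$ is a unitary cocycle whose coefficients come from a triple $(S,L,H)$ on $D$, not necessarily bounded. Let $W_\ep$ be the group of the network with delays $\ep\tau_j$. We dilate the internal channels unitarily to the lengths $\tau_j$. Then all $W_\ep$ act on the same space $\h\otimes\F_\I\otimes\F_\E$, where $\F_\I$ and $\F_\E$ are the internal and the external Fock space. The symbols $X,\partial,\apm,\PP$ now refer to the dilated internal channels only.

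\subsection{Reduction to Semigroups}
Fix $c,d\in\kk_\E$. Take the partial matrix element of $U_s^t$ between the normalized exponential vectors of the constants $c$ and $d$ on $[s,t]$. This is a cocycle with internal channels only. Its coefficients are $\Sii$ and
\begin{gather*}
L'=L_\I+\Sie d,\qquad M'=M_\I+c^*\Sei,\\
K'=K+c^*L_\E+M_\E d+c^*\See d-\tfrac12(|c|^2+|d|^2).
\end{gather*}
Let $T_\ep(t)$ be the semigroup \eqref{W} formed from it with delays $\ep\tau_j$. It acts on $\h\otimes\F_\I$. Corollary \ref{cor:duhamel} applies to $T_\ep$, with $\ep\tau_*$ in place of $\tau_*$ and with
\begin{equation}\label{scaled}
\begin{gathered}
A_\ep=\ep^{-1}\partial+\ep^{-1/2}M'\ap+K',\\
B_\ep=\ep^{-1/2}B_0+L',\qquad B_0=\Sii\ap-\am .
\end{gathered}
\end{equation}
Observe that $K'+M'RL'$ is the operator $Z^{cd}$ of the reduced coefficients \eqref{red}. We call it $Z_r$.

\begin{lem}\label{lem:criterion}
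Let $E\in\mathbb R$ and let $\N\subset\h\otimes\F_\I$ be a closed subspace. Let $V$ be a unitary cocycle with initial space $\N$ and channels $\kk_\E$. Assume that for all $c,d$, all $t$, and all $\Psi$ in a core of the generator $Z$ of the corresponding associated semigroup of $V$,
\begin{equation}\label{approx}
e^{iEt/\ep}T_\ep(t)\Psi-\Psi-\int_0^te^{iEs/\ep}T_\ep(s)Z\Psi\,ds\to0\qquad(\ep\to0).
\end{equation}
Then $e^{iEt/\ep}W_\ep(t)\to\Theta_\E(t)V_0^t$ strongly on $\N\otimes\F_\E$, locally uniformly in $t\ge0$.
\end{lem}
\begin{proof}
Let $Z_\ep$ be the generator of $e^{iEt/\ep}T_\ep(t)$. The Laplace transform of \eqref{approx} gives $\Psi_\ep=(1-Z_\ep)^{-1}(1-Z)\Psi\to\Psi$. Hence also $Z_\ep\Psi_\ep\to Z\Psi$. By the Trotter--Kato theorem \cite[Theorem 3.17]{Da}, $e^{iEt/\ep}T_\ep(t)\to e^{tZ}$ strongly on $\N$, locally uniformly.

We continue as in \cite{BHS}. By \eqref{W}, the operators $V^\ep_t=e^{iEt/\ep}\Theta_\E(-t)W_\ep(t)$ define a unitary cocycle with initial space $\h\otimes\F_\I$ and channels $\kk_\E$. Its associated semigroups are the $e^{iEt/\ep}T_\ep(t)$, as one sees for $t\le\ep\tau_*$. Testing with exponential vectors of step functions shows $V_t^\ep\xi\to V_0^t\xi$ weakly, locally uniformly, for $\xi\in\N\otimes\F_\E$. Finally
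$$\|V_t^\ep\xi-V_0^t\xi\|^2=2\operatorname{Re}\la V_0^t\xi,(V_0^t-V_t^\ep)\xi\ra,$$
and $V_0^t\xi$ stays in a compact set for bounded $t$.
\end{proof}

\subsection{Bound States}
\begin{defi}
A \emph{bound state of energy} $E$ is a regular $n$-particle vector $\chi\in\h\otimes\F_\I$ with
$$(\partial+iE)\chi=0,\qquad\ap\chi=\Sii^*\am\chi .$$
\end{defi}
By Lemma \ref{lem:green}, a pair $(\chi,\beta)$ of vectors with $n$ and $n-1$ particles satisfies
\begin{equation}\label{annihilator}
\la\chi,(\partial+iE)\Psi\ra+\la\beta,B_0\Psi\ra=0\qquad\text{for all }\Psi\in\PP
\end{equation}
if and only if $\chi$ is a bound state of energy $E$ and $\beta=\am\chi$.

\begin{lem}\label{lem:flux}
An $n$-particle bound state satisfies $B_0\chi=0$ and
$$\|\mathfrak a_{-,j}\chi\|=\|\mathfrak a_{+,j}\chi\|,\qquad\sum_j\tau_j\|\mathfrak a_{-,j}\chi\|^2=n\|\chi\|^2 .$$
The $n$-particle bound states of energy $E$ form a closed subspace, on which $\am$ is bounded.
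\end{lem}
\begin{proof}
Equation \eqref{green} gives $\|\am\chi\|=\|\ap\chi\|$. Since $\Sii$ is a contraction, $\am\chi=\Sii\ap\chi$, and the norms of the two columns agree at almost every configuration.

For a smooth real function $g$ on the closure of $X$ let $\hat g$ be multiplication by $\sum_rg(x_r)$. Apply \eqref{green} to $\chi$ and $\hat g\chi$. The pointwise equality of norms leaves
$$\la\chi,\widehat{g'}\chi\ra=\sum_j\bigl(g_j(0-)\|\mathfrak a_{-,j}\chi\|^2-g_j(0+)\|\mathfrak a_{+,j}\chi\|^2\bigr).$$
Take for $g$ the indicator $\1_j$ of channel $j$, and then $g(x)=x$ on each $(0,\tau_j)$. Closedness now follows from \eqref{annihilator}.
\end{proof}

\subsection{Averaging}
\begin{prop}\label{prop:average}
Let $\Psi_0,\Psi_1\in\PP$; for bounded coefficients they may be any regular vectors with finitely many particles. Assume
\begin{equation}\label{corrector}
\begin{aligned}
(\partial+iE)\Psi_0&=0,& B_0\Psi_0&=0,\\
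(\partial+iE)\Psi_1+M'\ap\Psi_0&=0,& B_0\Psi_1+L'\Psi_0&=0 .
\end{aligned}
\end{equation}
There is a unique finite sum $Y$ of bound states of energy $E$ such that
\begin{equation}\label{Y}
\la\chi,Y\ra=\la\chi,K'\Psi_0+M'\ap\Psi_1\ra+\la\am\chi,L'\Psi_1\ra
\end{equation}
for all bound states $\chi$ of energy $E$. For every $t\ge0$,
$$e^{iEt/\ep}T_\ep(t)\Psi_0-\Psi_0-\int_0^te^{iEs/\ep}T_\ep(s)Y\,ds\to0 .$$
\end{prop}
\begin{proof}
Let $\Psi_0,\Psi_1$ have at most $n-1$ particles. By Lemma \ref{lem:flux} the right side of \eqref{Y} is a bounded functional, and it vanishes if $\chi$ has more than $n$ particles. So $Y$ exists.

Equation \eqref{Y} says that the pair $(K'\Psi_0+M'\ap\Psi_1-Y,\ L'\Psi_1)$ is orthogonal to all solutions of \eqref{annihilator}. Hence for $\delta>0$ there is $\Psi_2\in\PP_n$ with
$$\|(\partial+iE)\Psi_2+K'\Psi_0+M'\ap\Psi_1-Y\|\le\delta,\qquad\|B_0\Psi_2+L'\Psi_1\|\le\delta .$$
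Put $\Psi_\ep=\Psi_0+\sqrt\ep\,\Psi_1+\ep\Psi_2$. By \eqref{scaled} and \eqref{corrector},
$$\|(A_\ep+iE/\ep)\Psi_\ep-Y\|\le\delta+O(\sqrt\ep),\qquad\|B_\ep\Psi_\ep\|\le\delta\sqrt\ep+O(\ep).$$
By Corollary \ref{cor:duhamel}, the norm of the expression in the assertion has an upper limit of at most $t\delta\bigl(1+\sqrt{(n+1)/\tau_*}\bigr)$. The number $n$ does not depend on $\delta$.
\end{proof}

\section{Scalar Scattering Matrices}
In this section the entries of $S$ are numbers. We do not assume that $1-\Sii$ is invertible.

\subsection{Trapped Modes}
Let $\mathfrak d$ be $d/dx$ on the $f\in H^1(X)$ with $f(0-)=\Sii f(0+)$. It generates a contraction semigroup and has compact resolvent. By the Jacobs--de Leeuw--Glicksberg theorem \cite[Section V.2]{EN}, $L^2(X)$ is the direct sum of two subspaces. One is the closed span $\mathfrak t$ of the eigenvectors with imaginary eigenvalues. On the other $e^{t\mathfrak d}\to0$ strongly. The sum is orthogonal, because these eigenvectors are also eigenvectors of the adjoint semigroup.

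Choose an orthonormal basis $(f_p)$ of $\mathfrak t$ with $\mathfrak df_p=-i\omega_pf_p$. These are the \emph{trapped modes}; there may be none. Put
$$v_p=f_p(0+),\qquad w_p=f_p(0-),\qquad b_p=a(f_p),\qquad\ell_p=w_p^*L_\I .$$
We have $w_p=\Sii v_p$ and $|w_p|=|v_p|$. As $S$ is unitary, $v_p=\Sii^*w_p$, $\Sei v_p=0$ and $\Sie^*w_p=0$. Therefore, for all $c,d$,
\begin{equation}\label{couplings}
w_p^*L'=\ell_p,\qquad M'v_p=-\ell_p^* .
\end{equation}
Integration by parts gives, for $g\in H^1(X)$,
\begin{equation}\label{parts}
w_p^*\bigl(g(0-)-\Sii g(0+)\bigr)=\la f_p,g'\ra+i\omega_p\la f_p,g\ra .
\end{equation}

Let $\F_0$ be the set of polynomials in the $b_p^*$ applied to $\Omega$, and $\F_{\mathfrak t}\subset\F_\I$ its closure. Let $\N_E$ be the eigenspaces of $\mathcal E=\sum\omega_pb_p^*b_p$ in $\F_{\mathfrak t}$.

\begin{lem}\label{lem:Q}
Formula \eqref{Q} defines a symmetric operator on $D\otimes\F_0$ which preserves the energy $\mathcal E$. If $L$ is bounded, then $\|Q\Psi\|\le C\|(N+2)\Psi\|$.
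\end{lem}
\begin{proof}
The nonzero frequencies are bounded away from $0$. So \eqref{parts} and Bessel's inequality give $\sum_{\omega_p\ne0}|w_p|^2/\omega_p^2<\infty$. Each frequency occurs at most $m$ times, and $\tau_*|w_p|^2\le1$. Hence $Q$ is a finite sum of terms, each the product of a commutator of entries of $L_\I,L_\I^*$ with a quadratic expression in the $b_p,b_p^*$ whose coefficients are square summable. The usual estimate of such expressions by $N+2$ applies.
\end{proof}

\begin{lem}\label{lem:scalarbound}
The $n$-particle bound states of energy $E$ are the $n$-particle vectors of $\h\otimes\N_E$.
\end{lem}
\begin{proof}
The $n$-particle vectors of $D\otimes(\F_0\cap\N_E)$ are bound states, and the space of bound states is closed. Conversely let $\chi$ be a bound state. Let $\Psi=u\otimes a^+(g_1)\cdots a^+(g_n)\Omega$ with $g_r\in\operatorname{Dom}\mathfrak d$. Then $\Psi_t=(e^{t\mathfrak d})^{\otimes n}\Psi$ has the same form, $B_0\Psi_t=0$, and $d\Psi_t/dt=\partial\Psi_t$. By \eqref{annihilator}, $\la\chi,e^{iEt}\Psi_t\ra$ is constant. By density this holds for all $g_r\in L^2(X)$. So $\la\chi,\Psi\ra=0$ if some $g_r\perp\mathfrak t$, and also if the $g_r$ are modes of total frequency different from $E$.
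\end{proof}

The modes of frequency zero are the constants in
$$\ker(1-\Sii)=\operatorname{ran}(1-\Sii)^\perp .$$
Suppose that $\ell_p=0$ for all of them. Then $L_\I$ and $\Sie$ take values in $\operatorname{ran}(1-\Sii)$. We define $R$ on this range as the right inverse of $1-\Sii$ for which the constant function $Ry$ is orthogonal to the modes of frequency zero. With this $R$, \eqref{red} still defines a triple. Indeed, insert $v=R(L_\I u+\Sie d)$ into the identity
$$2\operatorname{Re}\la u,Ku+M(d,v)\ra+\|Lu+S(d,v)\|^2=\|d\|^2+\|v\|^2,$$
where $u\in D$ and $d\in D\otimes\kk_\E$. The internal part of $Lu+S(d,v)$ is $v$. There remains the same identity for the reduced coefficients, which says that $S^r$ is unitary, $M^r=-L^{r*}S^r$ and $H^r$ is symmetric.

\subsection{The Limit}
\begin{thm}\label{thm:scalar}
Let $S$ be scalar.
\begin{enumerate}
\item If $\ell_p\ne0$ for a mode of frequency zero, then for some $u\in D$ the vector $W_\ep(t)(u\otimes\Omega)$ has no limit uniformly in $t\in[0,1]$.
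\item Otherwise assume that $(S^r,L^r,H^r+Q)$ generates on $D\otimes\F_0$. This is always true if $L$ and $H$ are bounded. Let $V$ be its cocycle and $W_0(t)=\Theta_\E(t)V_0^t$. Then for all $\xi\in\h\otimes\F_{\mathfrak t}\otimes\F_\E$,
$$\|W_\ep(t)\xi-e^{-it\mathcal E/\ep}W_0(t)\xi\|\to0,$$
locally uniformly in $t\ge0$. If the delay lines are initially empty, $W_\ep(t)\xi\to W_0(t)\xi$.
\item In case (2) the reduction rule holds on $\h\otimes\Omega\otimes\F_\E$ if and only if $[\ell_p,\ell_q]=0$ whenever $\omega_p=-\omega_q$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Take $c=d=0$, and choose $u$ with $\varphi=\sum_{\omega_p=0}\ell_pu\otimes f_p\ne0$. Regard $\varphi$ as a constant function on $X$, and put $\tau=\operatorname{diag}(\tau_j)$. By orthonormality, $w_q^*(L_\I u-\tau\varphi)=0$ for the modes $q$ of frequency zero. So there is $y\in D^m$ with $(1-\Sii)y=L_\I u-\tau\varphi$. The one-particle vector $\Psi_1(x)=y+x\varphi$ satisfies $\partial\Psi_1=\varphi$ and $B_0\Psi_1+L_\I u=0$.

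For $\Psi_\ep=u\otimes\Omega+\sqrt\ep\,\Psi_1$ we have $A_\ep\Psi_\ep=\ep^{-1/2}\varphi+O(1)$ and $B_\ep\Psi_\ep=O(\sqrt\ep)$. Moreover $A_\ep\varphi=O(\ep^{-1/2})$ and $B_\ep\varphi=O(1)$. Corollary \ref{cor:duhamel} gives, for $0\le r\le1$,
\begin{gather*}
(T_\ep(r\sqrt\ep)-1)(u\otimes\Omega)=\int_0^rT_\ep(s\sqrt\ep)\varphi\,ds+O(\sqrt\ep),\\
\|T_\ep(r\sqrt\ep)\varphi-\varphi\|\le Cr+O(\sqrt\ep).
\end{gather*}
For a small fixed $r$ the first expression stays away from $0$. But $T_\ep(t)$ is the external vacuum matrix element of $W_\ep(t)$. A uniform limit would be continuous at $t=0$, which is impossible.

(2) Let $L$ and $H$ be bounded. On a vector with at most $n$ particles, Lemma \ref{lem:Q} bounds the products in \eqref{fagnola} by
$$C^r(n+2)(n+4)\cdots(n+2k)\le2^nC^r4^kk! .$$
Since $k!\le\sqrt{(r+k)!}$, the triple generates on the finite particle vectors. It then generates on $\h\otimes\F_0$, which is dense in each $n$-particle space.

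Return to the general case. The generators of the associated semigroups of $V$ are the closures of $Z_r-iQ$. Their core is the direct sum of the spaces $D\otimes(\F_0\cap\N_E)$, and each summand is mapped into $\h\otimes\N_E$. So $V$ is reduced by the spaces $\h\otimes\N_E$, and the summands are cores for the restrictions. By Lemma \ref{lem:criterion} and Proposition \ref{prop:average} it suffices, for $\Psi_0\in D\otimes(\F_0\cap\N_E)$, to solve \eqref{corrector} and to show $Y=(Z_r-iQ)\Psi_0$.

Put $G=RL'$. With sums over nonzero frequencies define
$$\tilde C=\sum_jG_j\,a^+(\1_j)+\sum_p\frac{\ell_p^*b_p}{i\omega_p},\qquad C=\sum_p\frac{\ell_pb_p^*+\ell_p^*b_p}{i\omega_p},$$
and let $\Psi_1=\tilde C\Psi_0\in\PP$. We have $\ap\Psi_0=\sum v_pb_p\Psi_0$ and $(\partial+iE)b_p\Psi_0=i\omega_pb_p\Psi_0$. By \eqref{couplings},
\begin{gather*}
(\partial+iE)\Psi_1=\sum\ell_p^*b_p\Psi_0=-M'\ap\Psi_0,\\
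B_0\Psi_1=(\Sii-1)G\Psi_0=-L'\Psi_0 .
\end{gather*}
This is \eqref{corrector}.

By \eqref{parts}, the constant function $G$ has the coefficient $\ell_p/(i\omega_p)$ along $f_p$ if $\omega_p\ne0$. Along the other modes its coefficient is $0$, by the choice of $R$. So $\tilde C$ followed by the projection onto $\h\otimes\F_{\mathfrak t}$ equals $C$ on $D\otimes\F_0$. Furthermore
$$M'\ap\Psi_1=M'G\Psi_0-\sum_q\ell_q^*\tilde Cb_q\Psi_0 .$$
By Lemmas \ref{lem:flux} and \ref{lem:scalarbound} it is enough to check \eqref{Y} for $\chi\in D\otimes(\F_0\cap\N_E)$. Then $\am\chi=\sum w_qb_q\chi$, and the right side of \eqref{Y} is
$$\la\chi,Z_r\Psi_0\ra+\sum_q\bigl\la\chi,(\ell_qb_q^*C-\ell_q^*Cb_q)\Psi_0\bigr\ra .$$
The operator in the sum is
$$-i\sum_{p,q}\frac1{\omega_p}\bigl(\ell_q\ell_p\,b_q^*b_p^*+\ell_q\ell_p^*\,b_q^*b_p-\ell_q^*\ell_p\,b_p^*b_q-\ell_q^*\ell_p^*\,b_pb_q\bigr).$$
Only terms preserving the energy contribute. In the two middle terms $\omega_p=\omega_q$; exchanging $p$ and $q$ in the third term gives the first sum of \eqref{Q}. In the outer terms $\omega_p=-\omega_q$; combining $(p,q)$ with $(q,p)$ gives the second sum. Thus $Y=(Z_r-iQ)\Psi_0$.

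(3) If the commutators vanish, $Q$ preserves the particle number and annihilates $D\otimes\Omega$. As above, $\h\otimes\Omega$ reduces $V$, and the restriction is the cocycle of $(S^r,L^r,H^r)$. Otherwise $Q(u\otimes\Omega)$ has a nonzero two-particle component for some $u$. Then the associated semigroups of $V$ do not preserve $\h\otimes\Omega$, and the delay lines do not stay empty.
\end{proof}

\subsection{An Example}
Take $\h=\mathbb C^2$, two internal channels with $\tau_1=\tau_2=1$, and no external channel. With the Pauli matrices put
$$S=-1,\qquad L_1=i\sigma_1,\qquad L_2=i\sigma_2,\qquad H=0 .$$
Here $R=\frac12$ and $H^r=0$. The rule predicts that $u\otimes\Omega$ does not move in the limit.

\begin{prop}
For every unit vector $u$ and $t\ge0$,
$$\lim_{\ep\to0}\la u\otimes\Omega,W_\ep(t)\,u\otimes\Omega\ra=\frac1{\cosh t}.$$
\end{prop}
\begin{proof}
In channel $j$ the modes are $-e^{-i\omega x}$, where $\omega$ is an odd multiple of $\pi$. They have $\ell_{j\omega}=L_j$. The operators $\xi_{j\omega}=b_{j\omega}+b_{j,-\omega}^*$ commute and satisfy $\xi_{j\omega}^*=\xi_{j,-\omega}$. For $\omega>0$ they are independent standard complex Gaussian variables in the vacuum. Since $L_j^*=-L_j$, formula \eqref{Q} becomes
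$$Q=-[L_1,L_2]\sum_\omega\frac{\xi_{1\omega}^*\xi_{2\omega}}\omega=-4\sigma_3\sum_{\omega>0}\frac{\operatorname{Im}(\xi_{1\omega}^*\xi_{2\omega})}\omega .$$
The characteristic function of $\operatorname{Im}(\xi_{1\omega}^*\xi_{2\omega})$ is $(1+\lambda^2/4)^{-1}$. Hence the vacuum expectation of $e^{-itQ}$ is $\prod_{\omega>0}(1+4t^2/\omega^2)^{-1}=1/\cosh t$.
\end{proof}

\begin{rem}
This is L\'evy's formula for the stochastic area \cite{Le}, and it has a simple interpretation. The qubit is driven by a planar Brownian path stored in the loop, and each round trip reverses the sign of the path. The increments cancel, but the areas add up.

For unequal lengths, Theorem \ref{thm:scalar}(3) shows that the rule fails in this example exactly when $\tau_1/\tau_2$ is a quotient of odd integers.
\end{rem}

\section{Operator Valued Scattering Matrices}
In this section $1-\Sii$ has a bounded inverse $R$, and the entries of $R$ and $R^*$ leave $D$ invariant. The reduced coefficients then form a triple \cite{GJ}. We say that \emph{the rule holds} if $W_\ep(t)$ converges to the group of this triple, strongly on $\h\otimes\Omega\otimes\F_\E$ and locally uniformly in $t\ge0$.

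\subsection{Validity of the Reduction Rule}
A two-particle bound state of energy zero is a symmetric family of functions $\chi_{jl}(x,y)$ on $(0,\tau_j)\times(0,\tau_l)$, each depending only on $x-y$. Put
$$\rho_{jl}(\chi)=\int_0^{\tau_l}\bigl(\chi_{jl}(0-,y)-\chi_{jl}(0+,y)\bigr)dy\in\h .$$
Integrating $\partial\chi_{jl}=0$ over the rectangle gives $\rho_{jl}+\rho_{lj}=0$.

\begin{defi}\label{def:resonant}
The pair $(\Sii,\tau)$ is \emph{resonant} if $\rho_{jl}(\chi)\ne0$ for some two-particle bound state $\chi$ of energy zero and some $j,l$.
\end{defi}

\begin{lem}\label{lem:obstruction}
Let $u\in D$ and $G=RL'$. Then $\Psi_0=u\otimes\Omega$ and $\Psi_1=\sum_lG_lu\otimes a^+(\1_l)\Omega$ solve \eqref{corrector} with $E=0$. We have $Y=Z_ru\otimes\Omega+\chi_u$, where $\chi_u$ is the two-particle bound state determined by
$$\la\chi,\chi_u\ra=\sum_{j<l}\la\rho_{jl}(\chi),[G_j,G_l]u\ra .$$
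\end{lem}
\begin{proof}
Equations \eqref{corrector} reduce to $(1-\Sii)G=L'$. The first term of \eqref{Y} concerns only the vacuum and gives $K'u+M'Gu=Z_ru$. The second concerns only two-particle states. By $\Sii^*\am\chi=\ap\chi$ it equals
$$\la\am\chi,(1-\Sii)G\Psi_1\ra=\la\am\chi-\ap\chi,G\Psi_1\ra=\sum_{j,l}\la\rho_{jl}(\chi),G_jG_lu\ra .$$
Now use the antisymmetry of $\rho$.
\end{proof}

\begin{thm}\label{thm:rule}
Assume that the reduced triple generates on $D$. The rule holds if $(\Sii,\tau)$ is not resonant. It also holds if, for each $d\in\kk_\E$, the entries of $R(L_\I+\Sie d)$ commute on $D$. In particular it holds, for all ratios of the delays, in each of the following cases:
\begin{enumerate}
\item $m=1$;
\item $\|\Sii v\|<\|v\|$ for all $v\ne0$;
\item $\Sii$ is a strictly triangular $m\times m$ matrix of operators.
\end{enumerate}
\end{thm}
\begin{proof}
Under either hypothesis $\chi_u=0$ for all $u,c,d$. So Proposition \ref{prop:average} and Lemma \ref{lem:criterion} apply with $\N=\h\otimes\Omega$.

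In case (1), $\rho=0$ by antisymmetry. In the other cases we use Lemma \ref{lem:flux}, according to which $\am\chi=\Sii\ap\chi$ and $\|\mathfrak a_{-,j}\chi\|=\|\mathfrak a_{+,j}\chi\|$. These give $\am\chi=0$, directly in case (2) and channel by channel in case (3). Hence $\rho=0$.
\end{proof}

\subsection{Failure at Resonance}
\begin{thm}\label{thm:sharp}
Let $(\Sii,\tau)$ be resonant. Replace $\h$ by $\h\otimes\mathbb C^3$ and $S$ by $S\otimes1$. Then there is a bounded $L$ for which, with $H=0$, the rule does not hold.
\end{thm}
\begin{proof}
Choose $\chi_0$ and $j<l$ with $u_0=\rho_{jl}(\chi_0)\ne0$. Let $|0\ra,|1\ra,|2\ra$ be the basis of $\mathbb C^3$. Put $G_l=|1\ra\la2|$ and $G_j=|0\ra\la1|$, and let the other entries of $G$ vanish. Take $L_\I=(1-\Sii)G$, $L_\E=0$, $c=d=0$ and $u=u_0\otimes|2\ra$. By Lemma \ref{lem:obstruction},
$$\la\chi,\chi_u\ra=\la\rho_{jl}(\chi),u_0\otimes|0\ra\ra .$$
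So $\chi_u\ne0$, and its factor in $\mathbb C^3$ is $|0\ra$. Therefore $L_\I\chi_u=0$.

Suppose that the rule holds. Then $T_\ep(t)\to e^{tZ_r}$ on the vectors without particles. Proposition \ref{prop:average} and Lemma \ref{lem:obstruction} give
\begin{equation}\label{contradiction}
\int_0^tT_\ep(s)\chi_u\,ds\to0\qquad\text{for all }t .
\end{equation}

Now apply Proposition \ref{prop:average} to $\Psi_0=\chi_u$. For a one-particle vector $\Psi_1$, equations \eqref{corrector} read
$$\frac{d\Psi_1}{dx}=-M_\I\ap\chi_u,\qquad\Psi_1(0-)=\Sii\Psi_1(0+).$$
They have a solution in $H^1$, because $1-\Sii$ is invertible. With the corresponding $Y$ we obtain $\limsup_\ep\|T_\ep(s)\chi_u-\chi_u\|\le s\|Y\|$. For small $t$ this contradicts \eqref{contradiction}.
\end{proof}

\begin{cor}
There is a network with $\dim\h=6$, $m=2$ and $\Sii^2=0$ for which the rule does not hold.
\end{cor}
\begin{proof}
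Start from $\mathbb C^2$ with basis $|0\ra,|1\ra$. Take $\tau_1=\tau_2=1$ and
$$\Sii=\begin{pmatrix}|1\ra\la0|&0\\0&|0\ra\la1|\end{pmatrix}.$$
This contraction has square zero. Complete it to a unitary $S$ by means of two external channels. Put $\chi_{11}=\chi_{22}=0$ and
$$\chi_{12}(x,y)=\chi_{21}(y,x)=\begin{cases}|0\ra&\text{for }x<y,\\|1\ra&\text{for }x>y .\end{cases}$$
Then $\partial\chi=0$ and $\ap\chi=\Sii^*\am\chi$, while $\rho_{12}(\chi)=|1\ra-|0\ra\ne0$. Apply Theorem \ref{thm:sharp}.
\end{proof}

Under this scattering matrix a single photon leaves the loop after at most two round trips. Two photons can stay forever, since each restores the state which reflects the other.

\end{document}
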